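\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\title{Packing triangles and diamonds in weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\cS{\mathcal{S}}
\def\cO{\mathcal{O}}
\def\sm{\setminus}
\newcommand\DEF[1]{\emph{#1\/}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\maketitle
\vspace{-1.5cm}

\begin{abstract}
The weighted form of Tuza's conjecture asserts that, in a graph with integer edge weights $w$, the least weight $\tau_w$ of a set of edges meeting all triangles is at most twice the largest size $\nu_w$ of a triangle packing with capacities $w$. Chapuy, DeVos, McDonald, Mohar and Scheide posed this problem and proved that $\tau_w\le 2.92\,\nu_w$. We prove that $\tau_w\le\frac{13}{5}\nu_w$. This also improves the recent bound $\tau\le\frac83\nu$ for unweighted graphs. The proof does not start from a maximum packing. It starts from an optimal packing of triangles and diamonds in which a diamond is worth one and a half triangles, and it needs only two transversals.
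\end{abstract}

\section{Introduction}

Throughout the paper, a \DEF{graph} is finite and simple, while a \DEF{multigraph} may have parallel edges but no loops. A \DEF{triangle} is a set of three edges forming a copy of $K_3$. A set of pairwise edge-disjoint triangles is a \DEF{packing}, and a set of edges intersecting every triangle is a \DEF{transversal}. We write $\nu(G)$ for the largest size of a packing in $G$, and $\tau(G)$ for the smallest size of a transversal.

The edges of a maximum packing form a transversal, so $\nu(G)\le\tau(G)\le3\nu(G)$. In 1981, Tuza \cite{Tuza1} predicted that the factor $3$ can be replaced by $2$, which is the ratio attained by $K_4$ and $K_5$.

\begin{conjecture}[Tuza]\label{conj:tuza}
Every graph $G$ satisfies $\tau(G)\le2\nu(G)$.
\end{conjecture}

The conjecture is known for planar graphs \cite{Tuza2}, and Krivelevich \cite{Kri} proved the two statements obtained by replacing either $\tau$ or $\nu$ with its fractional relaxation. For general graphs, Haxell \cite{Hax} proved in 1999 that $\tau\le\frac{66}{23}\nu$. In 2026 the factor was lowered to $\frac{63}{22}$ by Yi \cite{Yi}, to $\frac{165}{59}$ by Wang \cite{Wang}, and then to the following value.

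\begin{theorem}[Nguyen Minh Vuong \cite{Vuong}]\label{thm:vuong}
Every graph $G$ satisfies $\tau(G)\le\frac83\nu(G)$.
\end{theorem}

Chapuy, DeVos, McDonald, Mohar and Scheide \cite{CDMMS} introduced a weighted form of the problem. Given $w\colon E(G)\to{\mathbb Z}_+$, let $\nu_w(G)$ be the largest size of a multiset of triangles that uses each edge $e$ at most $w(e)$ times. Let $\tau_w(G)$ be the minimum of $\sum_{e\in F}w(e)$ over all transversals $F$.

\begin{conjecture}[\cite{CDMMS}]\label{conj:weighted}
For every graph $G$ and every $w\colon E(G)\to{\mathbb Z}_+$, we have $\tau_w(G)\le2\nu_w(G)$.
\end{conjecture}

They extended the planar and fractional results to this setting. Haxell's argument proved harder to extend, and gave a weaker constant.

\begin{theorem}[\cite{CDMMS}]\label{thm:cdmms}
For every graph $G$ and every $w\colon E(G)\to{\mathbb Z}_+$, we have $\tau_w(G)\le2.92\,\nu_w(G)$.
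\end{theorem}

The three recent results above are stated for simple graphs, and we know of no improvement of Theorem~\ref{thm:cdmms}. Our main result strengthens Theorems~\ref{thm:vuong} and~\ref{thm:cdmms} at the same time.

\begin{theorem}\label{thm:main}
For every graph $G$ and every $w\colon E(G)\to{\mathbb Z}_+$, we have
\[
\tau_w(G)\le\tfrac{13}{5}\,\nu_w(G).
\]
\end{theorem}

This falls short of Conjectures~\ref{conj:tuza} and~\ref{conj:weighted}, which remain open.

As in \cite{CDMMS}, we pass to the multigraph $G'$ in which each edge $e$ is replaced by $w(e)$ parallel copies. Clearly $\nu(G')=\nu_w(G)$. If $F$ is a transversal of $G'$, then the edges of $G$ all of whose copies lie in $F$ form a transversal of $G$ of weight at most $|F|$. Thus Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:multi}
Every multigraph $G$ satisfies $5\,\tau(G)\le13\,\nu(G)$.
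\end{theorem}

The proofs in \cite{Hax,CDMMS,Wang,Vuong} fix a maximum packing, and then introduce further packings to control the triangles that share one or two edges with it. We instead pack triangles and \DEF{diamonds} (pairs of triangles sharing one edge), with values $2$ and $3$ respectively. The effect is that it pays to discard a packed triangle whenever its three edges can be used to create three new diamonds. It follows that two elements suffice, at each packed triangle, to control the triangles that contain an unused edge (Lemma~\ref{lem:two}). A random cut deals with the other triangles. Roughly speaking, the resulting transversal spends $\frac52$ edges on each packed triangle and $3$ on each diamond. Another transversal spends $3$ and $1$, and a suitable average of the two spends $\frac{13}{5}$ on both. The remaining work concerns diamonds that lie in a copy of $K_4$.

Several ingredients come from earlier work. Covering a diamond by its middle edge and the edge opposite to it is Haxell's idea \cite{Hax}, and it was adapted to multigraphs in \cite{CDMMS}. The use of a cut goes back to \cite{Kri,Hax}. The probability $\frac38$ in Lemma~\ref{lem:second} occurs in the same role in \cite{Wang}. Re-choosing the triangles inside a $K_4$, and applying K\H{o}nig's theorem to an auxiliary graph, both occur in \cite{Vuong}. Optimizing a quantity other than the one to be bounded is the principle of non-oblivious local search \cite{KMSV}.

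Section~\ref{sec:systems} introduces packings of triangles and diamonds, and Section~\ref{sec:first} constructs the first transversal. Section~\ref{sec:exposed} contains the exchange arguments. In Section~\ref{sec:compare} we construct the second transversal and prove Theorem~\ref{thm:multi}.

\section{Systems of triangles and diamonds}\label{sec:systems}

From now on, $G$ is a fixed multigraph, $\nu=\nu(G)$ and $\tau=\tau(G)$.

A \DEF{diamond} is a pair of triangles with exactly one edge in common. The triangles are its \DEF{pages}, the common edge is its \DEF{spine}, and the other four edges are its \DEF{sides}. The vertex of a page that is not on the spine is a \DEF{tip}. Since $G$ may have parallel edges, the two tips may coincide. When they are distinct, any edge joining them is called a \DEF{diagonal} of the diamond. A diamond and one of its diagonals $y$ form a copy of $K_4$, and the two triangles of this $K_4$ that contain $y$ form another diamond with the same sides. Passing to this new diamond is called \DEF{flipping at $y$} (see Figure~\ref{fig:flip}).

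\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \d in {0,6}{
  \draw (\d-1.6,0)--(\d,1.1)--(\d+1.6,0)--(\d,-1.1)--cycle;
  \filldraw (\d-1.6,0) circle (2pt) node[left] {$u$};
  \filldraw (\d+1.6,0) circle (2pt) node[right] {$v$};
  \filldraw (\d,1.1) circle (2pt) node[above] {$x$};
  \filldraw (\d,-1.1) circle (2pt) node[below] {$x'$};
}
\draw[very thick] (-1.6,0)--(1.6,0);
\draw[dashed] (0,1.1)--(0,-1.1);
\draw[dashed] (4.4,0)--(7.6,0);
\draw[very thick] (6,1.1)--(6,-1.1);
\draw[->] (2.6,0)--(3.4,0);
\end{tikzpicture}
\caption{Flipping a diamond with spine $uv$ at a diagonal $xx'$.}
\label{fig:flip}
\end{figure}

A \DEF{system} is a set of pairwise edge-disjoint triangles and diamonds, called its \DEF{pieces}. The pieces that are triangles are called \DEF{singles}. A system with $s$ singles and $d$ diamonds has \DEF{value} $2s+3d$. When a system is understood, the words diamond, spine and side refer to its pieces. An edge is \DEF{free} if it lies in no piece, and \DEF{light} if it is free or a side. To \DEF{trim} a page is to replace its diamond by the other page. This frees two sides, lowers the value by $1$, and preserves the number of pieces.

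\begin{lemma}\label{lem:attach}
Consider a system of value $m$. Let $R_1,\dots,R_k$ be edge-disjoint triangles, each containing at least two free edges and no spine, and suppose that $\ell$ of them contain three free edges. Then there is a system of value at least $m+k+\ell$.
\end{lemma}

\begin{proof}
We treat the triangles one at a time. If all edges of $R_i$ are free, add $R_i$ as a single, which gains $2$. If its third edge lies in a single $T$, replace $T$ by the diamond $\{T,R_i\}$, which gains $1$. If its third edge is a side, trim the page containing that side and add $R_i$ as a single, which also gains $1$. In each case, free edges outside $R_i$ remain free, and no edge outside $R_i$ becomes a spine. So the hypotheses persist for the later triangles.
\end{proof}

A system is \DEF{optimal} if its value is maximum and, subject to this, it has as many pieces as possible. An \DEF{improvement} of a system is a system with larger value, or with the same value and more pieces.

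\begin{lemma}\label{lem:basic}
Every optimal system has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}, widest=iii, leftmargin=*]
\item No light edge is parallel to a spine.
\item A diamond with a free diagonal has no other light diagonal.
\item If a triangle consists of a light edge $e$ and one side from each page of a diamond $D$, then $e$ is a diagonal of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a light edge $e$ is parallel to the spine of $D$, or that $e$ is a light diagonal of $D$ and $D$ has another diagonal that is free. In both cases $e$ is not an edge of $D$, so we can make $e$ free by trimming at most one page of another diamond. We can then replace $D$ by two edge-disjoint triangles. In the first case these are the two pages, with $e$ in place of the spine in one of them. In the second case they are formed by the two diagonals and the four sides. The value has not decreased and there is one more piece. This contradiction proves (i) and (ii).

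In (iii), the two sides meet in a tip or in an end of the spine. If they meet in a tip, then $e$ is a light edge joining the ends of the spine, contrary to (i). So they meet in an end of the spine, and $e$ is a diagonal.
\end{proof}

Among all optimal systems, fix one, $\cS$, with as many diamonds having a free diagonal as possible. Let $s$ and $d$ be its numbers of singles and diamonds. \emph{All the terms below refer to $\cS$, even while we are modifying it, unless we say otherwise.}

A free edge that is a diagonal of at least two diamonds is a \DEF{shared diagonal}. If a free edge $g$ is a diagonal of exactly one diamond $D$, then we call the copy of $K_4$ formed by $D$ and $g$ a \DEF{block}. The edge $g$ and the spine of $D$ are the two \DEF{axes} of the block. By Lemma~\ref{lem:basic}(ii), distinct blocks are edge-disjoint. An edge is \DEF{loose} if it is free or lies in a block.

For every edge $e$ of a block $Q$, the other five edges of $Q$ form a diamond with diagonal $e$, whose spine is the edge of $Q$ opposite to $e$. Substituting this diamond for the one in $Q$ is called \DEF{rotating} $Q$. The result is an optimal system in which $e$ is free.

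\begin{lemma}\label{lem:block}
Let $Q$ be a block.
\begin{enumerate}[label=\textup{(\roman*)}, widest=iii, leftmargin=*]
\item No edge of $Q$ is a diagonal of a diamond other than the one in $Q$.
\item No loose edge outside $Q$ is parallel to an edge of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that $e\in Q$ is a diagonal of another diamond $D'$. Rotate $Q$ so that $e$ becomes free. The only free edge used up is the free axis of $Q$, and it is not a diagonal of any diamond outside $Q$. So all free diagonals of diamonds outside $Q$ remain free. Lemma~\ref{lem:basic}(ii), applied to the new system, therefore shows that $D'$ had no free diagonal before. Both $D'$ and the diamond in $Q$ now have one, contradicting the choice of $\cS$.

For (ii), suppose that a loose edge $e\notin Q$ is parallel to $f\in Q$. Rotate $Q$ so that $f$ is its spine, and make $e$ free by rotating its block if necessary. The resulting optimal system contradicts Lemma~\ref{lem:basic}(i).
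\end{proof}

\section{The first transversal}\label{sec:first}

Our first transversal consists mainly of the singles, the spines, and certain diagonals. The system $\cS$ need not contain a maximum packing, so we first extend it greedily. We also record some information about the diagonals, because their cost will be recovered in Section~\ref{sec:compare}.

\begin{lemma}\label{lem:first}
There are an integer $j\ge0$ with $s+d+j\le\nu$ and a set $Y$ of light edges such that
\begin{equation}\label{eq:first}
\tau\le3s+d+10j+|Y|.
\end{equation}
Moreover, each $y\in Y$ is a diagonal of a diamond $D_y$, and these can be chosen so that $D_y=D_{y'}$ for $y\ne y'$ only if $y$ and $y'$ are sides on different pages of one diamond.
\end{lemma}

\begin{proof}
We maintain a set of \DEF{fixed} triangles, a set of \DEF{intact} diamonds of $\cS$, and an edge set $U$. The fixed triangles and intact diamonds will always be pairwise edge-disjoint. The set $U$ will contain all fixed triangles and all spines of $\cS$, but no side of an intact diamond. Initially the singles are fixed, all diamonds are intact, and $U$ consists of the edges of the singles and the spines. Thus $|U|=3s+d$, and every edge outside $U$ is light.

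To \DEF{settle} an intact diamond is to fix one of its pages, add the two sides of that page to $U$, and stop regarding the diamond as intact. We apply the following steps for as long as possible.

\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=*]
\item Suppose that a triangle $R$ avoids $U$ and meets at most one page of each intact diamond. Settle each intact diamond met by $R$, using the page that avoids $R$. Then fix $R$ and add its edges to $U$. This adds at most $3\cdot2+3=9$ edges to $U$.
\item Suppose that an intact diamond $D$ has two diagonals $y,y'\notin U$ that do not lie in a common intact diamond. Settle each intact diamond containing $y$ or $y'$, using the page that avoids them. Then stop regarding $D$ as intact, fix the two edge-disjoint triangles formed by $y$, $y'$ and the sides of $D$, and add their edges to $U$. This adds at most $2\cdot2+6=10$ edges to $U$.
\end{enumerate}

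Each step increases the total number of fixed triangles and intact diamonds by one. The fixed triangles, together with one page of each intact diamond, form a packing. Hence the process stops after $j$ steps, where $s+d+j\le\nu$, and at that point $|U|\le3s+d+10j$.

Let $Y$ be the set of edges outside $U$ that are diagonals of intact diamonds, and let $D_y$ be any intact diamond with diagonal $y$. A triangle avoiding $U$ meets both pages of some intact diamond, because (a) does not apply. By Lemma~\ref{lem:basic}(iii), it contains an edge of $Y$. So $U\cup Y$ is a transversal, which proves \eqref{eq:first}. Finally, if $D_y=D_{y'}$ with $y\ne y'$, then $y$ and $y'$ are sides of a common diamond, because (b) does not apply. They are parallel, so they lie on different pages.
\end{proof}

\section{Exposed triangles}\label{sec:exposed}

Fix $j$, $Y$ and the diamonds $D_y$ as in Lemma~\ref{lem:first}. In each diamond, \DEF{mark} one page containing at least half of those of its sides that belong to $Y$. Let $Y^*$ be the set of edges of $Y$ on marked pages. By Lemma~\ref{lem:first}, the diamonds $D_y$ with $y\in Y^*$ are distinct. We call them \DEF{dependent}. The \DEF{key} of the dependent diamond $D_y$ is the edge $y$, and its \DEF{parent} is the diamond having $y$ as a side. A dependent diamond has no free diagonal, by Lemma~\ref{lem:basic}(ii). Its parent does not lie in a block, by Lemma~\ref{lem:block}(i).

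A diamond is \DEF{open} if it is dependent or has a shared diagonal. In the latter case the shared diagonal, which is unique, is called its key. A diamond that is not open and does not lie in a block is \DEF{closed}, and its spine is a \DEF{closed spine}.

Let $Z$ consist of the axes of all blocks, together with the free edges that are not a diagonal of any diamond. Every edge of $Z$ is loose. A triangle is \DEF{exposed} if
\begin{itemize}[topsep=3pt, itemsep=0pt]
\item it contains an edge of $Z$,
\item it contains no closed spine, and
\item no block contains all three of its vertices.
\end{itemize}
These are the triangles that will need special attention in the second transversal. We first show that they all meet singles.

\begin{lemma}\label{lem:exposed}
Let $R$ be an exposed triangle, and let $z\in R\cap Z$. Then one of the other two edges of $R$ lies in a single. The remaining edge lies in a single, or is a side outside the blocks, or is the spine of a dependent diamond. In particular, $z$ is the only loose edge of $R$.
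\end{lemma}

\begin{proof}
Write $R=\{z,e,f\}$. No two edges of $R$ lie in the same block. If $z$ lies in a block, rotate it so that $z$ is free. By the definition of $Z$ and Lemma~\ref{lem:block}(i), $z$ is not a diagonal of any diamond outside its own block.

If $e$ does not lie in a single, then we can \DEF{release} it, that is, make it free, as follows.
\begin{itemize}[topsep=3pt, itemsep=0pt]
\item If $e$ is loose, rotate its block if necessary. The value does not change.
\item If $e$ is the spine of a diamond with a shared diagonal, flip the diamond at its key. The value does not change.
\item If $e$ is a side outside the blocks, trim its page. The value drops by $1$.
\item If $e$ is the spine of a dependent diamond, trim the marked page of the parent and then flip the diamond at its key. The value drops by $1$.
\end{itemize}
A release preserves the number of pieces, leaves the singles of $\cS$ unchanged, and keeps $z$ free. The same applies to $f$.

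Suppose that one of $e,f$ lies in a single and the other is of one of the first two kinds. Release the latter and apply Lemma~\ref{lem:attach} to $R$. This increases the value, a contradiction. It thus remains to show that at least one of $e,f$ lies in a single, so we assume the contrary.

If both $e$ and $f$ can be released, with a total loss of at most $2$, then adding $R$ as a single gives an improvement. In particular:
\begin{equation}\label{eq:sides}
\text{no triangle consists of $z$ and sides of two different diamonds outside the blocks.}
\end{equation}
The key of an open diamond is vertex-disjoint from its spine, so the two do not both lie in $R$. Consequently the two releases can interfere only if they alter the same diamond or use the same key. Up to exchanging $e$ and $f$, this leaves five cases.

\medskip\noindent
\emph{Case 1: $e$ and $f$ are sides of the same diamond.}
By Lemma~\ref{lem:basic}(iii) they lie on the same page, since $z$ is not a diagonal of this diamond. Trimming that page releases both.

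\medskip\noindent
\emph{Case 2: $e$ and $f$ are the spines of two dependent diamonds with the same parent.}
The two keys are distinct and lie on the marked page of the parent. Trimming that page and flipping both diamonds releases both spines.

\medskip\noindent
\emph{Case 3: $e$ is the spine of an open diamond $D$, and $f$ is a side of $D$.}
Make the key of $D$ free, losing at most $1$. One of the two triangles formed by the key and the sides of $D$ avoids $f$. Replace $D$ by this triangle and $R$. This gains $1$ and adds a piece, so it is an improvement.

\medskip\noindent
\emph{Case 4: $e$ and $f$ are the spines of diamonds $D$ and $D'$ with the same shared diagonal.}
Write $e=uv$ and $f=ut$, so that $z=vt$. Let $x$ be a common tip of $D$ and $D'$. Then $z$, the side $vx$ of $D$ and the side $tx$ of $D'$ form a triangle, contrary to \eqref{eq:sides}.

\medskip\noindent
\emph{Case 5: $e$ is the spine of a dependent diamond $D$, and $f$ lies in its parent $D'$.}
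Write $e=uv$ and $f=ut$, so that $z=vt$. Let the key of $D$ be $xx'$, where $x$ is a tip of $D'$ and $x'$ is an end of the spine of $D'$. The vertex $u$ belongs to $D'$ and differs from $x$ and $x'$. It is not the other end of the spine of $D'$, since that spine would then be parallel to the side $ux'$ of $D$, contrary to Lemma~\ref{lem:basic}(i). So $u$ is a tip of $D'$, and $t$ is an end of the spine of $D'$. Again $z$, the side $vx$ of $D$ and the side $tx$ of $D'$ form a triangle, contrary to \eqref{eq:sides}.

\medskip
Every case gives a contradiction, and the lemma follows.
\end{proof}

An edge of a single is \DEF{shadowed} if it is parallel to a loose edge or to a side. A single is \DEF{plain} if none of its edges is shadowed. The next lemma is the central step of the proof, and the reason for assigning the values $2$ and $3$.

\begin{lemma}\label{lem:two}
For every plain single $T$ there is a set $K_T\subseteq T\cup Z$ with $|K_T|\le2$ that meets every exposed triangle sharing an edge with $T$.
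\end{lemma}

\begin{proof}
Form a bipartite graph with classes $T$ and $Z$, joining $e\in T$ to $z\in Z$ if some exposed triangle contains both. Any vertex cover of this graph meets all the triangles in question. By K\H{o}nig's theorem, it suffices to show that there is no matching of size three. So suppose that
\[
R_i=\{e_i,z_i,f_i\}\qquad(i=1,2,3)
\]
are exposed triangles, where $T=\{e_1,e_2,e_3\}$ and $z_1,z_2,z_3$ are distinct edges of $Z$. Since $T$ is plain, no loose edge and no side has both ends in $V(T)$. Hence $R_i$ has a vertex outside $V(T)$, and each of $z_i$ and $f_i$ has exactly one end in $V(T)$. We proceed in three steps.

\medskip\noindent
(1) \emph{The triangles $R_1,R_2,R_3$ are edge-disjoint.}

\smallskip
By Lemma~\ref{lem:exposed}, no $f_i$ is loose, so we only need to show that the $f_i$ are distinct. Suppose that $f_1=f_2$. This edge joins the common end of $e_1$ and $e_2$ to a vertex $x\notin V(T)$. Then $z_1$ and $z_2$ join $x$ to the two ends of $e_3$, so $\{z_1,z_2,e_3\}$ is a triangle. No block contains both ends of $e_3$, because $T$ is plain. Thus this triangle is exposed and has two loose edges, contrary to Lemma~\ref{lem:exposed}.

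\medskip\noindent
(2) \emph{We can rotate blocks so that $z_1,z_2,z_3$ are all free.}

\smallskip
Every end of one axis of a block is joined by a side to every end of the other axis. So the two axes cannot both have an end in $V(T)$. Hence each block contains at most one of the $z_i$, and we rotate it accordingly. This does not affect $T$, the edges $f_i$, the dependent diamonds or their parents.

\medskip\noindent
(3) \emph{For some $\ell\ge0$, we can further modify the system, losing at most $\ell$ in value, so that no $f_i$ is a spine and at least $\ell$ of the $f_i$ are free. The single $T$ is kept and the $z_i$ remain free.}

\smallskip
Let $\cO$ be the set of diamonds whose spine is one of the $f_i$. By Lemma~\ref{lem:exposed}, they are all dependent. No $f_i$ is the key of a member $D$ of $\cO$. Otherwise both the key and the spine of $D$ would have an end in $V(T)$, and a side of $D$ would join two vertices of $T$.

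Suppose first that $\cO$ consists of three diamonds that are permuted cyclically by the parent relation. Each $D\in\cO$ then contains the key of exactly one other member. Replace $D$ by the triangle, formed by its own key and two of its sides, that avoids this other key. The three new triangles are edge-disjoint. We have lost $3$ and freed all three spines, so (3) holds with $\ell=3$.

Otherwise, there is a set $\cO'\subseteq\cO$ such that a member of $\cO$ lies outside $\cO'$ if and only if it is the parent of a member of $\cO'$. To find it, repeatedly choose a remaining member that is not the parent of any remaining member, put it in $\cO'$, and remove it and its parent from consideration. If some members remain but none can be chosen, then the parent relation permutes them without fixed points. Since $|\cO|\le3$ and we have excluded a cycle of length three, exactly two remain, and we put either one in $\cO'$.

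Now trim the marked page of every diamond that is the parent of a member of $\cO'$, and flip each member of $\cO'$ at its key. This is possible because the keys are distinct and no member of $\cO'$ is trimmed. The loss is at most $|\cO'|$. The spines of the members of $\cO'$ become free, and the members of $\cO\sm\cO'$ become singles. The only new spines are keys of members of $\cO'$, and none of these is an $f_i$. So (3) holds with $\ell=|\cO'|$.

\medskip
Finally, remove $T$ from the system, losing $2$. Each $R_i$ now contains the two free edges $e_i$ and $z_i$ and no spine, and at least $\ell$ of the $R_i$ contain three free edges. By (1) and Lemma~\ref{lem:attach}, we can gain $3+\ell$. The total change in value is at least $-\ell-2+(3+\ell)=1$, contradicting the optimality of $\cS$.
\end{proof}

\section{Comparing $\tau$ and $\nu$}\label{sec:compare}

We can now construct the second transversal.

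\begin{lemma}\label{lem:second}
We have
\begin{equation}\label{eq:second}
\tau\le\tfrac52s+3d-\tfrac14|Y|.
\end{equation}
\end{lemma}

\begin{proof}
For each plain single $T$, take $K_T$ as in Lemma~\ref{lem:two}. For each other single $T$, choose a shadowed edge $e_T\in T$ and put $K_T=T\sm\{e_T\}$. Let $K$ be the union of the sets $K_T$ over all singles.

We claim that $K$ meets every exposed triangle. Suppose that an exposed triangle $R$ avoids $K$. Then $R$ meets no plain single, and each edge of $R$ that lies in a single is of the form $e_T$. Replace each such edge by a parallel edge that is loose or is a side. The resulting triangle has the same vertices as $R$, still contains an edge of $Z$, and contains no closed spine. So it is exposed. But it meets no single, contrary to Lemma~\ref{lem:exposed}. This proves the claim.

Colour the vertices of $G$ with two colours, independently and uniformly at random. Call an edge \DEF{monochromatic} if its ends have the same colour. Every triangle contains a monochromatic edge. Let $F$ consist of
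\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=*, topsep=3pt, itemsep=0pt]
\item all monochromatic edges outside $Z$;
\item all closed spines;
\item all edges of $K\sm Z$, and all monochromatic edges of $K\cap Z$;
\item each axis of a block that lies in a triangle of that block whose other two edges are not monochromatic.
\end{enumerate}

We check that $F$ meets every triangle $R$. If $R$ avoids $Z$ or contains a closed spine, this follows from (a) or (b). Suppose next that $R$ contains an edge $z\in Z$ and has all its vertices in a block $Q$. By Lemma~\ref{lem:block}(ii), every edge of $R\cap Z$ is an axis of $Q$. The axes are vertex-disjoint, so $z$ is the only such edge. The other two edges of $R$ are equal or parallel to sides of $Q$. If one of them is monochromatic, it lies in $F$ by (a), and otherwise $z\in F$ by (d).

In the remaining case $R$ is exposed, so it meets $K$. If it meets $K\sm Z$, we are done by (c). Otherwise its unique edge in $Z$ belongs to $K$. Then every monochromatic edge of $R$ lies in $F$, by (a) and (c). Thus $F$ is a transversal.

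We now bound the expected size of $F$. The edges outside $Z$ are the edges of the singles, the sides, the spines outside the blocks, and the shared diagonals. The contributions are as follows.
\begin{itemize}[topsep=3pt, itemsep=2pt]
\item A single $T$ contributes $\frac32$ under (a). Each element of $K_T$ adds at most $\frac12$ under (c), for a total of at most $\frac52$.
\item A closed diamond contributes $1+4\cdot\frac12=3$.
\item An open diamond contributes $\frac52$, and a shared diagonal contributes $\frac12$.
\item An axis is chosen under (d) exactly when its ends have the same colour and at least one of the other two vertices of its block has the other colour. This has probability $\frac12\cdot\frac34=\frac38$. Hence a block contributes $4\cdot\frac12+2\cdot\frac38=\frac{11}{4}$ under (a) and (d).
\end{itemize}

Let $b$ be the number of blocks and $h$ the number of shared diagonals. By Lemma~\ref{lem:basic}(ii), at least $2h$ diamonds have a shared diagonal, and none of them is dependent. So there are at least $2h+|Y^*|$ open diamonds, and
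\[
{\mathbb E}\,|F|\le\tfrac52s+3d-\tfrac14b-\tfrac12\bigl(2h+|Y^*|\bigr)+\tfrac12h
=\tfrac52s+3d-\tfrac14\bigl(b+2h+2|Y^*|\bigr).
\]
Every free edge of $Y$ is a shared diagonal or the free axis of a block. By the choice of the marked pages, at most $2|Y^*|$ edges of $Y$ are sides. Therefore $|Y|\le b+h+2|Y^*|$, and \eqref{eq:second} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Adding four times \eqref{eq:second} to \eqref{eq:first}, we obtain
\begin{align*}
5\tau&\le\bigl(10s+12d-|Y|\bigr)+\bigl(3s+d+10j+|Y|\bigr)\\
&=13(s+d)+10j\le13(s+d+j)\le13\nu.\qedhere
\end{align*}
\end{proof}

When $s=4d$, $j=|Y|=0$ and $\nu=s+d$, the right-hand sides of \eqref{eq:first} and \eqref{eq:second} both equal $\frac{13}{5}\nu$. So no other combination of these two inequalities gives a smaller constant.

\end{document}
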